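\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\B{\{0,1\}}
\newcommand\eps{\varepsilon}
\newcommand\norm[1]{\lVert#1\rVert}
\DeclareMathOperator\pr{Pr}
\DeclareMathOperator\E{E}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{On common random bits from correlated sources: \\ a proof by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice holds a random string and Bob holds a copy in which each bit has been flipped with probability $\eps$. How likely are they to agree on $k$ uniform bits if they cannot talk? Bogdanov and Mossel deduced from the hypercontractive inequality that the probability is at most $2^{-k\eps/(1-\eps)}$. We prove their theorem from scratch, hypercontractivity included, with no Fourier expansion, two-point inequality, or induction. We compare the values of an optimal function at the ends of its steepest edge, and the concavity of $\tanh$ forces the function to be constant.

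We also give a short proof of their nearly matching lower bound, with the constant $0.003$ raised to $0.03$.
\end{abstract}

\section{Introduction}

Let $x$ be a uniform string in $\B^n$, and obtain $y$ by flipping each of its bits independently with probability $\eps$. Alice sees $x$, Bob sees $y$, and each must output $k$ uniformly distributed bits. Bogdanov and Mossel~\cite{BM11} showed that for $\eps \leq 1/2$ the outputs coincide with probability at most $2^{-k\eps/(1-\eps)}$, and that for long inputs this is tight up to a factor of $O(\sqrt{k\eps})$ once $k\eps$ is large. This note gives short, self-contained proofs of both results.

The difficulty of the upper bound lies in the hypercontractive inequality~\cite{Bon70,Bec75}, which~\cite{BM11} quotes. So does the extension to protocols with communication by Guruswami and Radhakrishnan~\cite{GR16}. The simplest earlier proof of the inequality that we know is the one in~\cite[Sections 9.3--9.4]{OD14}. It proves a one-bit inequality by comparing power series, converts it to a statement about two functions, and then runs an induction on $n$. Other routes pass through the logarithmic Sobolev inequality~\cite{Gro75} or, for even integer exponents, through entropy~\cite{BT13}.

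Our proof has none of these stages. It works on the whole cube at once and never estimates a norm. Take a pair of functions $u,v$ that is optimal for the inequality, and let $\theta = 1-2\eps$. Optimality says that $u^\theta$ is proportional to the noisy average of $v$, and vice versa. Suppose the largest ratio that $u$ or $v$ shows across an edge of the cube is $e^{2s}$. Reading the optimality condition on that edge gives
\[ \tanh(\theta s) \leq \theta \tanh s . \]
Since $\tanh$ is strictly concave on $[0,\infty)$, this means $s=0$. So the optimal functions are constant, and for constants there is nothing to prove.

The method has close precedents. The optimality condition is the fixed point equation of Boyd's power method~\cite{Boy74}. Gautier, Hein and Tudisco~\cite{GHT20} combine it with Birkhoff's contraction theorem~\cite{Bir57} to compute norms of positive matrices, and obtain bounds on log-Sobolev constants. For the noise on one bit, Birkhoff's coefficient is exactly $\theta$, but on $n$ bits it tends to $1$ with $n$. We avoid this loss by comparing values only across edges. The idea of bounding the Lipschitz constant of the logarithm of an optimizer is used by M\"unch~\cite{Mun23} and by Caputo, M\"unch and Salez~\cite{CMS24} to prove modified log-Sobolev inequalities and entropy contraction for Markov chains. What we add is that a single edge comparison gives the sharp hypercontractive inequality on the cube. We have not found this argument in the literature.

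For the lower bound, \cite{BM11} decodes to the nearest point of a random affine subspace. Ghazi and Jayram~\cite{GJ18} give explicit protocols, among them one for Gaussian sources that outputs the unique coordinate above a threshold. We use a close relative: split the input into $2^k$ blocks and name the heaviest. Choosing the largest of independent Gaussians is a familiar rule~\cite{FJ97}, and the asymptotics of its noise stability are known~\cite{KKMO07}. Our contribution here is only a brief analysis that keeps the output exactly uniform and gives an explicit constant.

\paragraph{Notation} Throughout, $(x,y)$ has the distribution above, and
\[ \theta = 1-2\eps, \qquad \lambda = \frac{\eps}{1-\eps}. \]
The pairs $(x,y)$ and $(y,x)$ have the same distribution. Two strings are \emph{neighbors} if they differ in exactly one position. For $u \colon \B^n \to [0,\infty)$ we write $\norm{u}_p = \E[u(x)^p]^{1/p}$. Strings are added modulo $2$.

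\section{The upper bound}

We keep the definitions of~\cite{BM11}. A distribution $D$ on $\B^k$ has \emph{min-entropy $t$} if $D(z) \leq 2^{-t}$ for all $z$. A function $f\colon \B^n \to \B^k$ is \emph{$\delta$-close to min-entropy $t$} if $\sum_z \lvert \pr[f(x)=z] - D(z)\rvert \leq \delta$ for some such $D$.

\begin{theorem}
\label{thm:upper}
Let $0 \leq \eps \leq 1/2$, and let $f,g\colon \B^n \to \B^k$ be $\delta$-close to min-entropy $t \geq 0$. Then
\[ \pr[f(x) = g(y)] \leq 2^{-\lambda t} + \delta . \]
When $\delta = 0$, $t>0$ and $0<\eps<1/2$, the inequality is strict.
\end{theorem}

Theorem~1 of~\cite{BM11} states the bound $\pr[f(x)=g(y)] < 2^{-\lambda t}+2\delta$. This follows from Theorem~\ref{thm:upper} except when $\delta=0$ and either $t=0$ or $\eps \in \{0,1/2\}$. In those cases the sign must be read as $\leq$, because equality is attained by constant functions or by outputting the first $k=t$ bits.

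Both sides of our bound are continuous in $\eps$, so for the rest of this section we assume $0<\eps<1/2$. Put
\[ p = 1+\theta, \qquad \text{so that} \qquad \frac1p = \frac{1+\lambda}{2}. \]
The next claim is the hypercontractive inequality in its two-function form. We derive the theorem from it, summing over outputs as in~\cite{BM11}, and then prove it.

\begin{claim}
\label{claim:hyper}
If $u,v\colon \B^n \to [0,\infty)$ are not identically zero, then $\E[u(x)v(y)] \leq \norm{u}_p\norm{v}_p$, with equality only when both are constant.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\alpha_z = \pr[f(x)=z]$. After computing $z=f(x)$, let Alice keep it with probability $\min(1, 2^{-t}/\alpha_z)$ and abort otherwise. She aborts with probability
\[ \sum_z \max(\alpha_z - 2^{-t},0) \leq \sum_z \max(\alpha_z - D(z),0) \leq \delta/2 . \]
Let $u_z(x) \in [0,1]$ be the probability that she ends with $z$ on input $x$, and let $a_z = \E[u_z(x)]$. Then $a_z \leq 2^{-t}$, $\sum_z a_z \leq 1$ and $\norm{u_z}_p \leq a_z^{1/p}$. Treat Bob in the same way, with independent coins, to get $v_z$ and $b_z$. By Claim~\ref{claim:hyper},
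\[
\pr[f(x)=g(y)] - \delta
\leq \sum_z \E[u_z(x)v_z(y)]
\leq \sum_z (a_zb_z)^{(1+\lambda)/2}
\leq 2^{-\lambda t}\sum_z \frac{a_z+b_z}{2}
\leq 2^{-\lambda t}.
\]
If $\delta=0$ and $t>0$, each $u_z$ is the indicator of a proper subset of $\B^n$. Then either the agreement probability is zero, or Claim~\ref{claim:hyper} is strict for some $z$.
\end{proof}

We turn to Claim~\ref{claim:hyper}. Let $Tv(x) = \E[v(y) \mid x]$ be the noisy average of $v$. Define the \emph{slope} of a positive function $v$ by
\[ L(v) = \max \frac12 \ln \frac{v(x)}{v(x')}, \qquad \text{or equivalently} \qquad \tanh L(v) = \max \frac{v(x)-v(x')}{v(x)+v(x')}, \]
where the maxima are over ordered pairs of neighbors $x,x'$. The slope is nonnegative and vanishes only for constant functions. The first formula shows that $L(cv^a) = aL(v)$ for $a,c>0$. The second is suited to noise.

\begin{claim}
\label{claim:slope}
For every positive function $v$, we have $\tanh L(Tv) \leq \theta \tanh L(v)$.
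\end{claim}

\begin{proof}
Fix neighbors $x,x'$ that differ in position $i$. Obtain neighbors $w,w'$ from them by applying the same random noise to both in all positions except $i$. Adding the noise in position $i$ gives
\[ Tv(x) = \E[(1-\eps)v(w) + \eps v(w')], \qquad Tv(x') = \E[\eps v(w) + (1-\eps) v(w')]. \]
Therefore
\[ \frac{Tv(x)-Tv(x')}{Tv(x)+Tv(x')} = \theta \cdot \frac{\E[v(w)-v(w')]}{\E[v(w)+v(w')]} \leq \theta\tanh L(v). \qedhere \]
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:hyper}]
By compactness, the quantity
\[ \E[u(x)v(y)] = \E[u(x)\,Tv(x)] = \E[v(x)\,Tu(x)] \]
attains its maximum over nonnegative $u,v$ with $\norm{u}_p=\norm{v}_p=1$. By homogeneity, it suffices to show that every maximizing pair $u,v$ is constant.

The functions $Tu$ and $Tv$ are positive. With $v$ fixed, the equality case of H\"older's inequality says that $\E[u(x)\,Tv(x)]$ is largest exactly when $u^{p-1}$ is proportional to $Tv$. The same holds with $u$ and $v$ exchanged, so
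\[ u^\theta = c\,Tv \qquad\text{and}\qquad v^\theta = c'\,Tu \]
for some $c,c'>0$. In particular $u$ and $v$ are positive. By symmetry assume $s = L(u) \geq L(v)$. Then Claim~\ref{claim:slope} gives
\[ \tanh(\theta s) = \tanh L(u^\theta) = \tanh L(Tv) \leq \theta \tanh L(v) \leq \theta\tanh s. \]
But $\tanh$ vanishes at $0$ and is strictly concave on $[0,\infty)$, so $\tanh(\theta s) > \theta\tanh s$ whenever $s>0$. Hence $s=0$, and $u$ and $v$ are constant.
\end{proof}

\section{A simpler strategy}

The following theorem contains Theorem~4 of~\cite{BM11}, which assumes $k \geq 10+2/\lambda$ and has the constant $0.003$.

\begin{theorem}
\label{thm:lower}
Let $0<\eps<1$ and $k \geq \max(5,1/\lambda)$. For all sufficiently large $n$ there is a function $f\colon \B^n\to\B^k$ such that $f(x)$ is uniform, both unconditionally and given $f(x)=f(y)$, and
\[ \pr[f(x)=f(y)] \geq 0.03\,(k\eps)^{-1/2}\,2^{-\lambda k}. \]
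\end{theorem}

If $\eps>1/2$, output the parities of $k$ disjoint pairs of bits. These agree independently, each with probability $(1+\theta^2)/2$. So the outputs agree with probability at least $2^{-k}\geq 2^{-\lambda k}$, and they are uniform in both senses. From now on $\eps \leq 1/2$.

Set aside $k$ bits of the input. From the others form $2^k$ disjoint blocks of length $m = \lfloor (n-k)/2^k\rfloor$, indexed by $\B^k$, and ignore what is left. If one block contains more ones than every other block, $f$ outputs its index. Otherwise $f$ outputs the bits that were set aside.

To see that $f$ is uniform, fix $c \in \B^k$. In both $x$ and $y$, move each block $z$ to position $z+c$ and add $c$ to the bits set aside. This preserves the distribution of $(x,y)$ and adds $c$ to both outputs. So neither $\pr[f(x)=z]$ nor $\pr[f(x)=f(y)=z]$ depends on $z$.

As $m$ grows, the block counts become Gaussian. Let $X_z, Z_z$ for $z \in \B^k$ be independent standard normal variables, and let $Y_z = \theta X_z + \sqrt{1-\theta^2}\,Z_z$. Write $Q(s)$ for the probability that a standard normal variable exceeds $s$. We use the standard estimates~\cite{Gor41}
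\begin{equation}
\label{eqn:tail}
\frac{s}{1+s^2}\cdot\frac{e^{-s^2/2}}{\sqrt{2\pi}} \leq Q(s) \leq \frac1s\cdot\frac{e^{-s^2/2}}{\sqrt{2\pi}} \qquad (s>0).
\end{equation}

\begin{claim}
\label{claim:gauss}
Let $k\geq5$ and $\tau = \sqrt{2k\ln 2}$. With probability at least $Q(\sqrt\lambda\,\tau)/3$, the vectors $X$ and $Y$ have their strict maximum at the same index.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the multivariate central limit theorem, the centered and normalized block counts of $x$ and $y$ converge in distribution to $(X,Y)$ as $n\to\infty$. The event in Claim~\ref{claim:gauss} describes an open set, so
\[ \liminf_{n\to\infty} \pr[f(x)=f(y)] \geq Q(s)/3, \qquad \text{where } s = \sqrt{2\lambda k\ln2}. \]
Since $\lambda k \geq 1$ and $\lambda\leq2\eps$, we have $1 \leq s^2 \leq 4k\eps\ln2$. By~\eqref{eqn:tail},
\[ \frac{Q(s)}{3} \geq \frac{e^{-s^2/2}}{6s\sqrt{2\pi}} \geq \frac{2^{-\lambda k}}{6\sqrt{8\pi k\eps\ln 2}} > 0.03\,(k\eps)^{-1/2}\,2^{-\lambda k}. \qedhere \]
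\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:gauss}]
The pair $(X,Y)$ has a density, so ties have probability zero. Let $I$ be the index of the largest $X_z$, and let $G$ be the event
\[ \max_{z\neq I} Y_z < X_I \leq \tau . \]
As $(X,Y)$ and $(Y,X)$ have the same distribution, $\pr[\max Y<\max X] = 1/2$. A union bound and~\eqref{eqn:tail} give
\[ \pr[G] \geq \frac12 - 2^kQ(\tau) \geq \frac12 - \frac{1}{\tau\sqrt{2\pi}} \geq \frac13 . \]
Once $X$ is fixed, $G$ depends only on the $Z_z$ with $z\neq I$. So $G$ and $Z_I>\sqrt\lambda\,\tau$ occur together with probability $\pr[G]\,Q(\sqrt\lambda\,\tau)$. When they do, the identity $\sqrt{(1-\theta^2)\lambda} = 1-\theta$ yields
\[ Y_I > \theta X_I + (1-\theta)\tau \geq X_I > \max_{z\neq I}Y_z . \qedhere \]
\end{proof}

\section{Conclusion}

The upper bound rests on a comparison of two operations. Raising a function to the power $\theta$ multiplies its slope by exactly $\theta$, while noise shrinks a nonzero slope by more. An optimal pair would have to balance the two, so it is constant.

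The same argument covers all exponents. Let $0<\theta<1$ and $a,b>0$ with $ab\geq\theta^2$, and maximize $\E[u(x)v(y)]$ over nonnegative $u,v$ with $\norm{u}_{1+a}=\norm{v}_{1+b}=1$. Then $u^a$ is proportional to $Tv$ and $v^b$ is proportional to $Tu$. Claim~\ref{claim:slope} and concavity give $aL(u)\leq\theta L(v)$ and $bL(v)\leq\theta L(u)$, the first strictly unless $L(v)=0$. As $ab \geq \theta^2$, both slopes vanish. This proves the general form $\E[u(x)v(y)]\leq\norm{u}_{1+a}\norm{v}_{1+b}$ of Bonami's theorem.

The strategy of Section~3 is deterministic, but it reads exponentially many bits. Protocols that read $\mathrm{poly}(k)$ bits and are optimal up to polynomial factors appear in~\cite{GJ18}.

\end{document}
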